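\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\Gamma_{\rm tot}}
\newcommand{\Gm}{\Gamma_{\rm max}}
\newcommand{\Yeq}{Y_{\rm eq}}

\begin{document}

\title{\bf The maximal CP-asymmetry in resonant leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give in closed form the inclusive $CP$-asymmetry $\eps$ of any
number $n$ of quasi-degenerate Majorana neutrinos, for any ratio of
mass splittings to widths. For the leading-order resummed propagator
we prove that $|\eps|\le n-2+\Phi$, where $\Phi\in[0,1]$ is an explicit
function of the light neutrino masses $m_1\le m_2\le m_3$. The bound is
optimal if $m_1=0$ or if $\sqrt{m_3}\le\sqrt{m_1}+\sqrt{m_2}$. Related
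bounds hold with lepton flavour, washout and time-dependent masses.
\end{abstract}

\section{Introduction}

In leptogenesis \cite{FY} the same Yukawa couplings generate the baryon
asymmetry and the light neutrino masses. For hierarchical right-handed
neutrinos this leads to the Davidson--Ibarra bound \cite{DI}, which
limits the $CP$-asymmetry in terms of the light spectrum (see
Ref.~\cite{Dutta} for a recent treatment of two heavy neutrinos).
Nearly degenerate heavy neutrinos escape this bound, because their
mixing enhances the asymmetry resonantly \cite{early,PU}. Some models
at the TeV scale need asymmetries of order one \cite{BCGM}, so one
would like to know how far the enhancement can go.

The enhancement is cut off by the decay widths. Anisimov, Broncano and
Pl\"umacher \cite{ABP} showed for two heavy neutrinos that expanding the
resummed propagator around its poles and diagonalizing it \cite{BP} give
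the same regulator, the difference of the widths. Their formula needs a
splitting much larger than the widths, which excludes the maximum. For
two neutrinos that restriction has since been removed with
non-equilibrium field theory \cite{GH,GKH,IS,GGK} and, in a scalar
model, with amplitudes for stable particles \cite{Racker}; see
Ref.~\cite{review} for a review. The result closest to ours is due to
Garbrecht, Gautier and Klari\'c \cite{GGK}. They obtained the effective
asymmetry of two neutrinos at any splitting, showed that it can approach
one for a single lepton flavour, and remarked that no equally simple
closed form is found for three or more neutrinos. For three neutrinos,
resummed effective couplings indicate a further enhancement \cite{tri},
and the asymmetry need not vanish for a degenerate light spectrum
\cite{Hambye}. There are also bounds for splittings far above the widths
\cite{Spalding}. We know of no counterpart of the Davidson--Ibarra bound
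that holds for any number of overlapping resonances.

Here we derive such a bound. It applies to the inclusive asymmetry, in
which the decays of all $n$ neutrinos are summed together with their
interference. For $n=2$ it is
$(\sqrt{m_3}-\sqrt{m_2})/(\sqrt{m_3}+\sqrt{m_2})$. For general $n$ it
lies between $n-2$ and $n-1$, and we show that it is optimal for two
classes of light spectra. Section~\ref{sec:prop} fixes the notation and
the approximation in which we work. In section~\ref{sec:incl} we relate
the inclusive asymmetry to the result of Ref.~\cite{ABP} and evaluate it
for any $n$. Section~\ref{sec:bounds} contains the bound, the
configurations that saturate it, and its extensions to flavour and
washout. Two technical steps are given in the appendices.

\section{The heavy neutrino propagator in the resonance region}
\label{sec:prop}

We consider the type I seesaw model with $n\ge2$ right-handed neutrinos,
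\begin{equation}
{\cal L}\supset\overline{l_L}\,\widetilde\phi\,h^*N_R
-\tfrac12\,\overline{N_R^C}\,M\,N_R+\text{h.c.},
\qquad K=h^\dagger h\,,
\end{equation}
where $M$ is diagonal and all its entries are close to a common value
$\bar M$. The $RR$ component of the propagator with resummed one-loop
self-energies is \cite{ABP}
\begin{equation}
S^{RR}=\Big[(1-\Sigma^L)\,p^2\,(M+\Sigma^{M*})^{-1}(1-\Sigma^R)
-(M+\Sigma^M)\Big]^{-1}.
\end{equation}
Here $\Sigma^L=(\Sigma^R)^T$, the matrix $\Sigma^M$ is symmetric, and for
$p^2>0$ the matrix $\Sigma^R$ is a hermitian matrix minus
$iK^T/16\pi$.

We set $p^2=(\bar M+E)^2$ and expand the \emph{inverse} propagator to
first order in $E/\bar M$, $(M-\bar M)/\bar M$ and $K$, without assuming
any ordering among them. This gives
\begin{equation}
S^{RR}=\frac12\,(E-H)^{-1},\qquad H=\mu-\frac i2\,\Gamma,\qquad
\Gamma=\frac{\bar M}{8\pi}\re K\,.
\label{H}
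\end{equation}
The real symmetric matrix $\mu$ consists of $M-\bar M$ and the
dispersive self-energies. The other chiral components are proportional
to the same resolvent at this order. We invert $E-H$ exactly, so the
splittings may be smaller than the widths.

It is convenient to use the $3\times n$ matrix
$g=\bar M h^*M^{-1/2}/\sqrt{16\pi}$, with rows $g_\alpha$, and to define
\begin{equation}
\gamma_\alpha=g_\alpha^\dagger g_\alpha,\qquad
D_\alpha=\gamma_\alpha-\gamma_\alpha^T,\qquad
D=\sum_\alpha D_\alpha,\qquad
\Gamma=\sum_\alpha(\gamma_\alpha+\gamma_\alpha^T)\,.
\label{defs}
\end{equation}
This $\Gamma$ agrees with the one in Eq.~(\ref{H}) to the order
considered, and is used from now on. A superposition $\psi$ of heavy
neutrinos decays into $l_\alpha\phi$ at the rate $|g_\alpha\psi|^2$ and
into $l^c_\alpha\phi^*$ at the rate $|g^*_\alpha\psi|^2$.

The matrix $gg^T$ is proportional to the tree-level light neutrino mass
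matrix. Its singular values are $\bar M^2m_i/(16\pi v^2)$, with
$v=174$~GeV. We label the light masses so that
\begin{equation}
m_1\le m_2\le m_3
\end{equation}
\emph{for either mass ordering}, and we assume $m_2>0$. Only mass ratios
will matter, so we call the singular values $m_i$ as well. If the light
masses have other sources, the $m_i$ refer to the contribution of the
$n$ resonating neutrinos.

Finally, we assume that no heavy state is exactly stable, i.e.\ that
all eigenvalues $\lambda_i$ of $H$ have $\im\lambda_i<0$. This is
automatic for $\Gamma>0$. Everything below is exact within
Eqs.~(\ref{H}) and (\ref{defs}). Vertex corrections and higher orders
in the inverse propagator are not included.

\section{The inclusive $CP$-asymmetry}
\label{sec:incl}

Suppose that the heavy neutrinos come from a source that does not
distinguish between them. The amplitudes for the final states
$l_\alpha\phi$ and $l_\alpha^c\phi^*$ are then proportional to
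$g_\alpha(E-H)^{-1}$ and $g_\alpha^*(E-H)^{-1}$. We square them, sum over
the flavour at the source and integrate over the invariant mass of the
final state. The difference is
\begin{align}
\eps_\alpha&=\int_{-\infty}^\infty\frac{dE}{2\pi}\,
\tr\big[D_\alpha(E-H)^{-1}(E-H^\dagger)^{-1}\big]\label{epsE}\\
&=\int_0^\infty dt\,\tr\big[e^{iH^\dagger t}D_\alpha e^{-iHt}\big],
\qquad\qquad \eps=\sum_\alpha\eps_\alpha\,,\label{epst}
\end{align}
where the second line follows from Parseval's identity. Since
$i(H^\dagger-H)=-\Gamma$,
\begin{equation}
\int_0^\infty dt\;e^{iH^\dagger t}\,\Gamma\,e^{-iHt}=1\,.
\label{norm}
\end{equation}
Hence $\eps$ is the lepton number left by the decay of one neutrino of
each species, and the asymmetry per decay is $\eps/n$. The same
quantity is the source of the density matrix equations in the strong
washout limit, as we recall in section~\ref{sec:kin}. It is continuous
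in $\mu$ and $g$ as long as all states decay. It is unchanged by real
rotations of the heavy flavours and by the rescaling
$(g,\mu)\to(\tau g,\tau^2\mu)$.

\subsection{Expansion around the complex poles}

If the poles are distinct, the symmetric matrix $H$ has eigenvectors
with $v_i^Tv_j=\delta_{ij}$, and
$(E-H)^{-1}=\sum_iv_iv_i^T/(E-\lambda_i)$. This is both the pole
expansion and the diagonalization of the propagator. The effective
couplings of pole $i$ are $gv_i$ and $g^*v_i$, and its asymmetry is
$\eps^{(i)}=v_i^\dagger Dv_i/v_i^\dagger\Gamma v_i$. For $n=2$ and
diagonal $\mu$, with $\Delta M=\mu_{22}-\mu_{11}$, first-order
perturbation theory gives $v_1=(1,H_{21}/(H_{11}-H_{22}))^T$ and
\begin{equation}
\eps^{(1)}\simeq\frac{\im(K_{12}^2)}{16\pi K_{11}}\,
\frac{\bar M\,\Delta M}{(\Delta M)^2+\frac14(\Gamma_{22}-\Gamma_{11})^2}\,,
\end{equation}
which is the result of Ref.~\cite{ABP}.

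Inserting the exact expansion in Eq.~(\ref{epst}), and using
$v_i^\dagger\Gamma v_i=-2\im\lambda_i\,\|v_i\|^2$, one finds
\begin{equation}
\eps=\sum_i\|v_i\|^4\,\eps^{(i)}
+\sum_{i\ne j}\frac{(v_i^\dagger Dv_j)(v_i^\dagger v_j)}
{i(\lambda_j-\lambda_i^*)}\,.
\label{poles}
\end{equation}
For well separated resonances this is $\sum_i\eps^{(i)}$ to leading
order. When they overlap the interference terms matter, as stressed
for $n=2$ in Ref.~\cite{Racker}, and the individual terms can diverge
where poles merge.

\subsection{Closed form for any number of neutrinos}

The integral (\ref{epsE}) can be done without finding the poles, by the
residue argument that underlies Gaussian quadrature. Let $G=\Gamma/2$,
and for real $E$ write
\begin{align}
\chi(E)&=\det(E-H)=\chi_R(E)+i\chi_I(E)\,,\\
Q(E)&=(E-H^\dagger)(E-H)=(E-\mu)^2+G^2+i[G,\mu]\,,
\end{align}
with real polynomials $\chi_R$ and $\chi_I$. The trace in
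Eq.~(\ref{epsE}) is ${\cal N}_\alpha/|\chi|^2$, where
${\cal N}_\alpha=\tr(D_\alpha\adj Q)$ and $\adj$ denotes the adjugate.
The polynomial ${\cal N}_\alpha$ is real. Its degree is at most $2n-3$,
because $\tr D_\alpha=0$.

All zeros of $\chi$ lie below the real axis, so its phase falls from
$n\pi$ to $0$ with non-vanishing derivative. The polynomial $\chi_I$,
of degree $n-1$, therefore has $n-1$ simple real zeros $x_k$, and
$\chi_R(x_k)\ne0$. Now
\begin{equation}
\frac{{\cal N}_\alpha}{|\chi|^2}
=-\im\frac{{\cal N}_\alpha}{\chi_I\,\chi}\,.
\end{equation}
The rational function on the right is analytic in the upper half plane
and falls off at least as $E^{-2}$. Its principal value integral is
$i\pi$ times the sum of its residues at the $x_k$. We obtain
\begin{equation}
\eps_\alpha=-\frac12\sum_{k=1}^{n-1}
\frac{\tr[D_\alpha\adj Q(x_k)]}{\chi_R(x_k)\,\chi_I'(x_k)}\,.
\label{closed}
\end{equation}
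Every term is finite for all splittings, also where $H$ cannot be
diagonalized.

For $n=2$ there is one term, with
${\cal N}_\alpha=2i(D_\alpha)_{12}[G,\mu]_{12}$. For diagonal $\mu$,
\begin{equation}
\eps=\frac{\im(K_{12}^2)}{16\pi}\Big(\frac1{K_{11}}+\frac1{K_{22}}\Big)
\frac{\bar M\,\Delta M}{(\Delta M)^2+\frac14(\Gamma_{11}+\Gamma_{22})^2
\det\Gamma/(\Gamma_{11}\Gamma_{22})}\,.
\label{two}
\end{equation}
Up to conventions this is the late-time asymmetry of Ref.~\cite{GGK}.

For $n=3$ we define real vectors $d_\alpha$ and $\omega$ by
$(D_\alpha)_{ij}=i\epsilon_{ijk}(d_\alpha)_k$ and
$[G,\mu]_{ij}=\epsilon_{ijk}\omega_k$. Then
$\det Q=\det\re Q-\omega^T(\re Q)\,\omega$. Differentiating this with
respect to $\omega$ in the direction $d_\alpha$ gives
${\cal N}_\alpha=-2\,d_\alpha^T(\re Q)\,\omega$. The asymmetry of three
overlapping resonances is thus
\begin{equation}
\eps_\alpha=\sum_{k=1,2}
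\frac{d_\alpha^T\big[(x_k-\mu)^2+G^2\big]\,\omega}
{\chi_R(x_k)\,\chi_I'(x_k)}\,,
\label{three}
\end{equation}
where
\begin{align}
\chi_R(E)&=\det(E-\mu)-\tr[(E-\mu)\adj G]\,,\\
\chi_I(E)&=\tr[G\adj(E-\mu)]-\det G\,.
\end{align}
Only the quadratic equation $\chi_I(x_k)=0$ has to be solved.

\section{Bounds from the light neutrino masses}
\label{sec:bounds}

\subsection{The total asymmetry}
\label{sec:total}

To bound $\eps$ we write it as the trace of a hermitian matrix,
\begin{equation}
\eps=\tr P,\qquad P=\int_0^\infty dt\;e^{iH^\dagger t}D\,e^{-iHt}\,.
\end{equation}
From $-\Gamma\le D\le\Gamma$ and Eq.~(\ref{norm}) we have
$-1\le P\le1$. Integrating the time derivative of the integrand gives a
relation of Bell--Steinberger type \cite{BS},
\begin{equation}
\tfrac12\{\Gamma,P\}-i[\mu,P]=D\,.
\label{lyap}
\end{equation}
Let $e_k$ be orthonormal eigenvectors of $P$, with eigenvalues
$p_1\ge\dots\ge p_n$. Their tree-level decay rates into leptons and
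antileptons are
\begin{equation}
a_k=\|ge_k\|^2,\qquad b_k=\|ge_k^*\|^2,\qquad s_k=a_k+b_k\,.
\end{equation}
In this basis the mass matrix drops out of the diagonal elements of
Eq.~(\ref{lyap}), which leaves
\begin{equation}
p_ks_k=a_k-b_k\,,\qquad\sum_kp_ks_k=\tr D=0\,.
\label{sumrule}
\end{equation}
The second relation is the familiar statement that no asymmetry is
produced in equilibrium \cite{KW}. The $s_k$ are non-negative and not
all zero, so $p_n\le0$. This already shows that $\eps\le n-1$.

Suppose now that $\eps>n-2$. For $k<n$ we then have
$p_k+p_n\ge\eps-(n-2)>0$, i.e.\ $p_k>|p_n|$. It follows that
\begin{equation}
s'\equiv\sum_{k<n}s_k<s_n\,.
\label{wide}
\end{equation}
This is clear for $s'=0$, and otherwise Eq.~(\ref{sumrule}) gives
$|p_n|s'<\sum_{k<n}p_ks_k=|p_n|s_n$. So an asymmetry above $n-2$ needs
one state that is broader than all the others together.

We abbreviate
\begin{equation}
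a=a_n,\quad B_1=\sum_{k<n}\sqrt{b_k},\quad B_2=\sum_{k<n}b_k,\quad
u=1+p_n,\quad u'=\sum_{k<n}(1-p_k)\,.
\end{equation}
Then $u-u'=\eps-(n-2)>0$, and Eq.~(\ref{sumrule}) yields
\begin{equation}
us_n=2a,\qquad(1-p_k)s_k=2b_k,\qquad s_n-s'=2(a-B_2)\,.
\end{equation}
By the Cauchy--Schwarz inequality,
$\sqrt2B_1\le\sqrt{u's'}<\sqrt{us_n}=\sqrt{2a}$. Furthermore,
$us'+u's_n\ge2\sqrt{us_nu's'}$ implies
\begin{equation}
(u-u')(s_n-s')\le\big(\sqrt{us_n}-\sqrt{u's'}\big)^2
\le2\,(\sqrt a-B_1)^2\,.
\end{equation}
We conclude that
\begin{equation}
\sqrt a>B_1\qquad\text{and}\qquad
\eps-(n-2)\le\Psi\equiv\frac{(\sqrt a-B_1)^2}{a-B_2}\,.
\label{Psi}
\end{equation}

The rates in $\Psi$ are tied to the light masses. Let $c=e_n^Te_n$ and
consider the symmetric matrix $C_0=c\cdot1-e_ne_n^T$. It annihilates
$e_n$. For a unit vector $z$ orthogonal to $e_n$, Bessel's inequality
applied to $e_n^*$ gives
\begin{equation}
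\|C_0z\|^2=|e_n^Te_n|^2+|e_n^Tz|^2\le1\,.
\end{equation}
Hence $\|C_0\|\le1$. With $U=(e_1,\dots,e_{n-1})$ we have
$C_0=C_0UU^\dagger$, and by symmetry $C_0=U^*CU^\dagger$ with
$C=U^TC_0U$. Multiplying by $g$ and $g^T$ we find
\begin{equation}
c\,gg^T=(ge_n)(ge_n)^T+WCW^T,\qquad W=gU^*,\qquad\|C\|\le1\,.
\label{decomp}
\end{equation}
The first term has rank one and singular value $a$. The columns of $W$
have squared norms $b_1,\dots,b_{n-1}$. In appendix~\ref{app:sv} we show
that this decomposition, together with $\sqrt a>B_1$, implies
\begin{equation}
\sqrt{m_3}>\sqrt{m_1}+\sqrt{m_2}\qquad\text{and}\qquad
\Psi\le\frac{(\sqrt{m_3}-\sqrt{m_2}-\sqrt{m_1})^2}{m_3-m_2-m_1}\,.
\label{compare}
\end{equation}
If the first condition fails, $\eps>n-2$ is therefore impossible.
Negative asymmetries are covered by $g\to g^*$, which reverses $\eps$
and leaves $H$ and the $m_i$ unchanged.

We have arrived at our main result. \emph{For any $n\ge2$, any mass
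splittings and any Yukawa couplings that give the light masses
$m_1\le m_2\le m_3$,}
\begin{equation}
\boxed{\;|\eps|\le n-2+\Phi\;}
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\Phi=\begin{cases}
\dfrac{(\sqrt{m_3}-\sqrt{m_2}-\sqrt{m_1})^2}{m_3-m_2-m_1}
&\text{if }\sqrt{m_3}>\sqrt{m_1}+\sqrt{m_2}\,,\\[2ex]
0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Saturation of the bound}
\label{sec:sat}

We choose units with $m_2+m_3=1$ and put $\delta=m_3-m_2$ and
$\kappa=2\sqrt{m_2m_3}$, so that $\delta^2+\kappa^2=1$. Consider the
couplings of Casas--Ibarra form \cite{CI}
\begin{equation}
g(y)=\begin{pmatrix}
\sqrt{m_3}\cosh y&i\sqrt{m_3}\sinh y&0&0&\cdots\\
-i\sqrt{m_2}\sinh y&\sqrt{m_2}\cosh y&0&0&\cdots\\
0&0&\sqrt{m_1}&0&\cdots\end{pmatrix},
\end{equation}
for which $gg^T={\rm diag}(m_3,m_2,m_1)$. Multiplying $g$ from the left
by a unitary matrix does not change $\eps$, so any lepton mixing matrix
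can be accommodated.

For $n=2$ one has $m_1=0$, $\Gamma=\cosh2y+\delta\sigma_3$ and
$D_{12}=i\sinh2y$, where $\sigma_i$ are the Pauli matrices. With
$\mu=-\frac12\Delta M\sigma_1$, Eq.~(\ref{closed}) has $x_1=0$ and gives
\begin{equation}
\eps=\frac{2\,\delta\,\Delta M\tanh2y}{(\Delta M)^2+\cosh^22y-\delta^2}\,.
\label{pair}
\end{equation}
At $\sinh2y=\sqrt\kappa$ and $\Delta M=\sqrt{\kappa(1+\kappa)}$ this is
\begin{equation}
\eps=\frac{\delta}{1+\kappa}
=\frac{\sqrt{m_3}-\sqrt{m_2}}{\sqrt{m_3}+\sqrt{m_2}}=\Phi\,,
\label{pairmax}
\end{equation}
so the bound is attained.

This example also shows that the asymmetries of the individual poles
do not obey the bound. For $\Delta M\to\delta$ both eigenvectors of $H$
become parallel to $(1,-i)^T$, and both $\eps^{(i)}$ tend to $\tanh2y$.
At large $y$ they are close to one, while the lepton number actually
produced, Eq.~(\ref{pair}), tends to zero.

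For $n\ge3$ we add narrow states to a broad pair. Such spectra are
familiar from low-scale leptogenesis \cite{Abada}. Let $(\mu_0,g_0)$
describe a pair with $\Gamma_0>0$ and asymmetry $\eps_0$, and suppose
that
\begin{equation}
\mu_0+\im(g_0^\dagger g_0)\quad\text{has a real eigenvalue}.
\label{cond}
\end{equation}
In appendix~\ref{app:narrow} we construct a mass matrix $\mu$ and a
complex orthogonal matrix $O$ such that the couplings $(g_0,0)\,O$ give
an asymmetry arbitrarily close to $\eps_0+n-2$, with all states
decaying. Each added state decays almost only into leptons, because its
direct amplitude into antileptons cancels against the amplitude through
the pair. The factor $O$ does not affect the light masses. We use this
construction twice.

\begin{itemize}
\item\emph{Massless lightest neutrino.} For the pair that gives
Eq.~(\ref{pairmax}), the matrix in Eq.~(\ref{cond}) has the real
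eigenvalues $\pm\frac12[(\Delta M)^2-\sinh^22y]^{1/2}=\pm\kappa/2$.
Hence $\eps$ comes arbitrarily close to $n-2+\Phi$ for $m_1=0$.

\item\emph{Arbitrary spectrum.} For $y\to\infty$ the matrix
$2e^{-y}g(y)$ tends to $(g_0,0)$ with $g_0^\dagger g_0=1-\sigma_2$.
Here $\Gamma_0$ is proportional to the unit matrix, so $\eps_0=0$. The
choice $\mu_0=\sigma_1$ satisfies Eq.~(\ref{cond}) with eigenvalue zero.
Fix $\mu$ and $O$ as above. The couplings $g(y)\,O$ give the prescribed
light masses for every $y$. With the mass matrix $e^{2y}\mu/4$, their
asymmetry tends to that of $(g_0,0)\,O$ by rescaling and continuity.
Hence $\eps$ comes arbitrarily close to $n-2$ for any light spectrum.
\end{itemize}

Together with Eq.~(\ref{main}) this proves that, at fixed light masses,
\begin{equation}
\sup|\eps|=\begin{cases}
n-2+\dfrac{\sqrt{m_3}-\sqrt{m_2}}{\sqrt{m_3}+\sqrt{m_2}}
&\text{if }m_1=0\,,\\[2ex]
n-2&\text{if }\sqrt{m_3}\le\sqrt{m_1}+\sqrt{m_2}\,.
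\end{cases}
\label{sup}
\end{equation}
For the remaining spectra, which occur only for $n\ge3$, the supremum
lies between $n-2$ and $n-2+\Phi$, and we have not determined it. Since
$g(y)\,O$ is continuous in $m_1$, its distance from the bound vanishes
for $m_1\to0$.

For $\Delta m^2_{\rm sol}=7.5\times10^{-5}\,$eV$^2$ and
$\Delta m^2_{\rm atm}=2.5\times10^{-3}\,$eV$^2$, the largest asymmetry of
two heavy neutrinos is $0.41$ for normal ordering and $3.8\times10^{-3}$
for inverted ordering. With three heavy neutrinos and $m_1=0$ the suprema
are $1.41$ and $1.004$. They become exactly $1$ once the lightest mass
exceeds about $1.1\times10^{-2}\,$eV and $3\times10^{-6}\,$eV,
respectively.

\subsection{Flavoured asymmetries}

At low temperatures the $\eps_\alpha$ enter separately and can have
different signs. To bound them we first restrict the largest eigenvalue
$\Gm$ of $\Gamma$ relative to $\Gt=\tr\Gamma$. Let $w_1,\dots,w_n$ be real
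orthonormal eigenvectors of $\Gamma$, with $w_1$ belonging to $\Gm$. Then
$gg^T=\sum_k(gw_k)(gw_k)^T$, and the $k$-th term has trace norm
$w_k^T\Gamma w_k/2$. The triangle inequality, and Mirsky's inequality
(\ref{mirsky}) applied to $gg^T$ and the first term, give
\begin{equation}
m_1+m_2+m_3\le\tfrac12\Gt\,,\qquad
\tfrac12\Gm-m_3+m_2+m_1\le\tfrac12(\Gt-\Gm)\,.
\end{equation}
Therefore
\begin{equation}
\frac{2\Gm}{\Gt}-1\le\frac{1-r}{1+r}\,,\qquad
r\equiv\min\Big(1,\frac{m_1+m_2}{m_3}\Big)\,.
\label{widths}
\end{equation}

Next we replace $g_\alpha$ by $g_\alpha^*$ for each flavour with
$\eps_\alpha<0$. This leaves $H$ unchanged and turns $\eps$ into
$\sum_\alpha|\eps_\alpha|$. It changes $gg^T$, but Eq.~(\ref{widths})
still holds with the original masses, and Eqs.~(\ref{sumrule}) and
(\ref{wide}) apply to the new couplings.

Assume again that $\eps>n-2$. If $s'=0$, then $\Gm=\Gt$, which
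contradicts $r>0$. So $s'>0$, and with $J=|p_n|s_n$ the sum rule gives
$p_{n-1}\le J/s'$. Writing $s_n=\Gt(1+x)/2$ with $0<x<1$, we get
\begin{equation}
\eps-(n-2)\le\frac J{s'}-\frac J{s_n}=\frac{4Jx}{\Gt(1-x^2)}\,.
\label{fl1}
\end{equation}
After a choice of phase, $e_n=f_1\cos\theta+if_2\sin\theta$ with real
orthonormal $f_1,f_2$ and $f_1^T\Gamma f_1\ge f_2^T\Gamma f_2$. Put
$f_1^T\Gamma f_1=\Gt(1+q)/2$, so that
$f_2^T\Gamma f_2\le\Gt(1-q)/2$. Since $s_n$ is the average of these two
numbers with weights $\cos^2\theta$ and $\sin^2\theta$, we have $q>0$ and
$x\le q\cos2\theta$. Moreover,
\begin{align}
J&=|\sin2\theta|\,|f_1^TDf_2|\le2|\sin2\theta|\,\|gf_1\|\,\|gf_2\|
\le\tfrac12\Gt|\sin2\theta|\sqrt{1-q^2}\,,\\
1-x^2&\ge\sin^22\theta+(1-q^2)\cos^22\theta
\ge2|\sin2\theta|\sqrt{1-q^2}\,\cos2\theta\,.
\end{align}
The right-hand side of Eq.~(\ref{fl1}) is thus at most
$x/\cos2\theta\le q\le2\Gm/\Gt-1$. With Eq.~(\ref{widths}) we obtain
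\begin{equation}
\sum_\alpha|\eps_\alpha|\le n-2+\frac{1-r}{1+r}\,.
\label{flav}
\end{equation}

For $r=1$ this is optimal by section~\ref{sec:sat}. For $n=2$ it is
attained if the lepton mixing matrix is left free. In the units of
section~\ref{sec:sat}, the rows $(\sqrt{m_3},\pm i\sqrt{m_2})/\sqrt2$ and
$\mu=-\kappa\sigma_1/2$ give $\eps_\alpha=\pm\delta/2$.

\subsection{Washout and time-dependent masses}
\label{sec:kin}

In the early universe the mass matrix receives thermal corrections, and
narrow states may not decay before freeze-out. A bound can still be
derived without any quasi-static approximation. We take the
non-relativistic, fully flavoured density matrix equations without
spectator processes,
\begin{align}
\dot\rho&=-i[\mu(t),\rho]-\tfrac12\{\Gamma,\rho\}
+\beta\,w(t)\sum_\alpha L_\alpha D_\alpha-\dot Y_{\rm eq}\,,\label{kin1}\\
\dot L_\alpha&=\tr(D_\alpha\rho)-2w(t)L_\alpha\tr\gamma_\alpha\,.
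\label{kin2}
\end{align}
Here $\Yeq$ is the equilibrium abundance of one species, $\rho$ is the
deviation of the density matrix from equilibrium, and $L_\alpha$ are the
lepton asymmetries. A common thermal factor in the rates is absorbed in
$t$. The hermitian matrix $\mu(t)$ and the washout function $w(t)\ge0$
are continuous and otherwise arbitrary. For $\beta=0$ the equations have
the form used in Ref.~\cite{GGK}, while $\beta=1$ includes the feedback
of the asymmetries on the heavy neutrinos. They do not contain the
additional mixing source advocated in Ref.~\cite{DMPT}.

For $\beta=0$ and $\dot\rho=0$ one has
$\rho=-\dot Y_{\rm eq}\int_0^\infty dt'\,e^{-iHt'}e^{iH^\dagger t'}$. The
source of $L_\alpha$ is then $-\eps_\alpha\dot Y_{\rm eq}$, which
identifies $\eps_\alpha$ with the strong washout asymmetry.

In the general case, let $L_\alpha(t_0)=0$ and let $\rho(t_0)$ be
$\rho_0$ times the unit matrix. We fix a final time $t_1$ and solve the
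adjoint equations backwards in time,
\begin{align}
{\cal P}'&=i[\mu,{\cal P}]-\tfrac12\{\Gamma,{\cal P}\}
+\sum_\alpha\ell_\alpha D_\alpha\,,&{\cal P}(t_1)&=0\,,\label{adj}\\
\ell_\alpha'&=w\big[\beta\tr(D_\alpha{\cal P})
-2\ell_\alpha\tr\gamma_\alpha\big]\,,
&\ell_\alpha(t_1)&={\rm sgn}\,L_\alpha(t_1)\,,
\end{align}
where a prime stands for $-d/dt$. The time derivative of
$\tr({\cal P}\rho)+\sum_\alpha\ell_\alpha L_\alpha$ is
$-\dot Y_{\rm eq}\tr{\cal P}$, and hence
\begin{equation}
\sum_\alpha|L_\alpha(t_1)|=\rho_0\tr{\cal P}(t_0)
-\int_{t_0}^{t_1}dt\;\dot Y_{\rm eq}\tr{\cal P}\,.
\label{dual}
\end{equation}
The combinations ${\cal P}_\pm=1\pm{\cal P}$ and
$\ell_{\alpha\pm}=1\pm\ell_\alpha$ obey
\begin{align}
{\cal P}_\pm'-i(H^\dagger{\cal P}_\pm-{\cal P}_\pm H)
&=\sum_\alpha(\ell_{\alpha\pm}\gamma_\alpha
+\ell_{\alpha\mp}\gamma_\alpha^T)\,,\\
\ell_{\alpha\pm}'+2w\,\ell_{\alpha\pm}\tr\gamma_\alpha
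&=w\big[\beta\tr(\gamma_\alpha{\cal P}_\pm+\gamma_\alpha^T{\cal P}_\mp)
+2(1-\beta)\tr\gamma_\alpha\big]\,.
\end{align}
The evolution defined by the left-hand sides preserves positivity. The
right-hand sides are non-negative for non-negative arguments, and so
are the values at $t_1$. Every term of the convergent iteration series
is therefore non-negative, which shows that ${\cal P}_\pm\ge0$.

In the trace of Eq.~(\ref{adj}) both $\mu$ and $\ell_\alpha$ drop out.
Using ${\cal P}_\mp\ge0$, and $\Gt\ge(1+r)\Gm$ from Eq.~(\ref{widths}),
we find
\begin{equation}
(\pm\tr{\cal P})'=\tr(\Gamma{\cal P}_\mp)-\Gt
\le\Gm\,(n-1-r\mp\tr{\cal P})\,.
\end{equation}
As $\tr{\cal P}$ starts from zero, $|\tr{\cal P}|\le n-1-r$ at all
times. Eq.~(\ref{dual}) then gives
\begin{equation}
\sum_\alpha|L_\alpha(t_1)|\le(n-1-r)
\Big(|\rho_0|+\int_{t_0}^{t_1}dt\,|\dot Y_{\rm eq}|\Big)\,.
\label{kinbound}
\end{equation}
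This holds for any washout strength and any history of level crossings.
For two heavy neutrinos the prefactor is $1-m_2/m_3$, which is $0.015$
for inverted ordering. We do not claim that it is optimal for $r<1$.

\section{Conclusions}

We have studied the lepton number produced by the decay of $n$
quasi-degenerate Majorana neutrinos when their resonances overlap.
Eq.~(\ref{closed}) gives it in closed form for all $n$. It reduces to the
sum of the asymmetries of Ref.~\cite{ABP} for two separated resonances
and to the formula of Ref.~\cite{GGK} for two overlapping ones. For three
neutrinos it takes the two-term form (\ref{three}).

The light neutrino masses limit this asymmetry through
Eq.~(\ref{main}), whatever the heavy mass splittings are. With two heavy
neutrinos the asymmetry per decay is at most $21\%$ for normal ordering
and $0.19\%$ for inverted ordering. With three it can approach $1/3$ for
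every light spectrum and never exceeds $2/3$. Eqs.~(\ref{flav}) and
(\ref{kinbound}) show that the strong suppression for two neutrinos with
inverted ordering survives lepton flavour effects and time-dependent
masses.

These statements refer to the leading-order resonant propagator and to a
flavour-blind population of heavy neutrinos. They do not cover the
relativistic regime, where the rates depend on helicity. The exact
supremum for $n\ge3$ and $0<\sqrt{m_1}<\sqrt{m_3}-\sqrt{m_2}$ remains
open.

\appendix

\section{Decay rates and light neutrino masses}
\label{app:sv}

Here we derive Eq.~(\ref{compare}). Let
$\varsigma_1(X)\ge\varsigma_2(X)\ge\dots$ be the singular values of a
matrix $X$, continued by zeros. We use three standard results \cite{HJ}.
\begin{itemize}
\item[(i)] If $Y$ has rank one, then
$\varsigma_{i+1}(X+Y)\le\varsigma_i(X)$ (Weyl).
\item[(ii)] For matrices of equal size (Mirsky),
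\begin{equation}
\sum_i|\varsigma_i(X)-\varsigma_i(Y)|\le\sum_i\varsigma_i(X-Y)\,.
\label{mirsky}
\end{equation}
\item[(iii)] Let $F$ be continuous on $[0,\varsigma_1(X)\varsigma_1(Y)]$,
with $F(0)=0$ and with $F(e^t)$ increasing and convex in $t$. Then
$\sum_iF(\varsigma_i(XY))\le\sum_iF(\varsigma_i(X)\varsigma_i(Y))$ (Horn).
\end{itemize}

Define $F(z)=2\sqrt z-z$ for $0\le z\le1$ and $F(z)=1$ for $z>1$. Both
$F(z)$ and $F(z^2)$ are non-decreasing and concave for $z\ge0$, and
$F(e^t)$ is convex for $e^t\le1/4$.

Eq.~(\ref{compare}) is invariant under a rescaling of $g$, so we may
normalize $g$ such that $\sqrt a-B_1=a-B_2$. From $B_2\le B_1^2$ and
$\sqrt a>B_1$ it follows that $\sqrt a+B_1\le1$. Hence $a\le1$ and
$B_2<1/4$, and
\begin{equation}
\Psi=2(\sqrt a-B_1)-(a-B_2)=F(a)-\sum_{k<n}F(b_k)\,.
\label{A1}
\end{equation}

Let $\nu_1\ge\nu_2\ge\nu_3$ be the singular values of $WCW^T$. We apply
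(iii) with $X=W$ and $Y=CW^T$, both to $F$ and to the identity
function. This is allowed because $\varsigma_i(Y)\le\varsigma_i(W)$ and
$\varsigma_1(W)^2\le B_2<1/4$. The result is
\begin{equation}
\sum_i\nu_i\le B_2<a\,,\qquad
\sum_iF(\nu_i)\le\tr F(W^\dagger W)\le\sum_{k<n}F(b_k)\,.
\label{A2}
\end{equation}
The last step is Jensen's inequality for the diagonal elements $b_k$ of
$W^\dagger W$.

The left-hand side of Eq.~(\ref{decomp}) has singular values
$\tilde m_i=|c|\,m_i$. By (i), the numbers
\begin{equation}
t_1=\nu_1-\tilde m_2,\qquad t_2=\nu_2-\tilde m_1,\qquad t_3=\nu_3
\end{equation}
satisfy $0\le t_i\le\nu_i$. By (ii),
$a-\tilde m_3+\tilde m_2+\tilde m_1\le\sum_i\nu_i$, i.e.\
$\tilde m_3\ge a-t_1-t_2-t_3$. Now lower the argument of $F(a)$ in three
steps, by $t_1$, $t_2$ and $t_3$. Since $a>\sum_i\nu_i$, the $i$-th step
starts at a point not below $\nu_i$. By concavity it reduces $F$ by at
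most $F(\nu_i)-F(\nu_i-t_i)$. Therefore
\begin{equation}
F(a)-F(\tilde m_3)\le\sum_iF(\nu_i)-F(\tilde m_2)-F(\tilde m_1)\,,
\end{equation}
and with Eqs.~(\ref{A1}) and (\ref{A2})
\begin{equation}
0<\Psi\le F(\tilde m_3)-F(\tilde m_2)-F(\tilde m_1)\,.
\label{A3}
\end{equation}

If $\tilde m_3>1$ we divide all $\tilde m_i$ by $\tilde m_3$, which does
not decrease the right-hand side. We can thus assume $\tilde m_3\le1$.
The function $F(z^2)$ is concave and vanishes at zero, so it is
subadditive. Eq.~(\ref{A3}) then requires
$R_1\equiv\sqrt{\tilde m_3}-\sqrt{\tilde m_2}-\sqrt{\tilde m_1}>0$. In
particular $c\ne0$ and $R_2\equiv\tilde m_3-\tilde m_2-\tilde m_1>0$.
Finally,
\begin{equation}
\Psi\le2R_1-R_2\le R_1^2/R_2\,.
\end{equation}
The last expression depends only on mass ratios, and
Eq.~(\ref{compare}) follows.

\section{Narrow states that decay into leptons only}
\label{app:narrow}

Let $\gamma_0=g_0^\dagger g_0$ and $H_0=\mu_0-i\Gamma_0/2$. By
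Eq.~(\ref{cond}) there are a real number $E_*$ and a real vector
$\zeta\ne0$ with $(\mu_0+\im\gamma_0)\zeta=E_*\zeta$. Let $Z$ be the
$2\times(n-2)$ matrix all of whose columns equal $\zeta$. For distinct
real $E_3,\dots,E_n$ close to $E_*$ and small $\eta>0$ we take
$g=(g_0,0)\,O$ and
\begin{equation}
O=\exp\begin{pmatrix}0&i\eta Z\\-i\eta Z^T&0\end{pmatrix},\qquad
\mu=\begin{pmatrix}\mu_0&-\frac\eta2\Gamma_0Z\\[1ex]
-\frac\eta2Z^T\Gamma_0&{\rm diag}(E_j)\end{pmatrix}.
\end{equation}
The exponent is antisymmetric, so $OO^T=1$.

To first order in $\eta$ one has $g=(g_0,\,i\eta g_0Z)$. The diagonal
blocks of $H$ are unchanged at this order, and the upper right block is
\begin{equation}
\eta\,\big(-\tfrac12\Gamma_0+i\im\gamma_0\big)Z=i\eta\,(E_*-H_0)Z\,.
\end{equation}
At $\eta=0$ each $E_j$ is a simple eigenvalue of $H$, since those of
$H_0$ are not real. Non-degenerate perturbation theory gives the
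eigenvectors
\begin{equation}
v_j=\begin{pmatrix}\eta\,\xi_j\\\hat e_j\end{pmatrix}+{\cal O}(\eta^2),
\qquad\xi_j=i\,(E_j-H_0)^{-1}(E_*-H_0)\,\zeta\,,
\end{equation}
where $\hat e_j$ are the coordinate vectors of the added states. Their
decay amplitudes are
\begin{equation}
gv_j=\eta\,g_0(\xi_j+i\zeta)+{\cal O}(\eta^2),\qquad
g^*v_j=\eta\,g_0^*(\xi_j-i\zeta)+{\cal O}(\eta^2)\,.
\end{equation}
For $E_j\to E_*$ we have $\xi_j\to i\zeta$. The first coefficient then
tends to $2ig_0\zeta$, which is non-zero because
$2\|g_0\zeta\|^2=\zeta^T\Gamma_0\zeta>0$, and the second tends to zero.
In particular, all $n$ states decay for $E_j$ near $E_*$ and small
$\eta>0$.

It remains to check that interference between the states does not
contribute in the limit. For $\eta\to0$ at fixed $E_j$ there is a matrix
$V\to1$, with last columns $v_j$, such that $V^{-1}HV$ is block diagonal
and its upper $2\times2$ block tends to $H_0$. Since $\|P\|\le1$,
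\begin{equation}
\eps=\tr(V^\dagger PV)+o(1)\,.
\end{equation}
The upper block of $V^\dagger PV$ involves only the two broad modes,
whose widths stay bounded away from zero, so its trace tends to
$\eps_0$. The other diagonal elements are exactly
$\|v_j\|^2\,v_j^\dagger Dv_j/v_j^\dagger\Gamma v_j$. Thus
\begin{equation}
\lim_{\eta\to0}\eps=\eps_0+\sum_{j=3}^n
\frac{\|g_0(\xi_j+i\zeta)\|^2-\|g_0^*(\xi_j-i\zeta)\|^2}
{\|g_0(\xi_j+i\zeta)\|^2+\|g_0^*(\xi_j-i\zeta)\|^2}\,,
\end{equation}
which tends to $\eps_0+n-2$ as the $E_j$ approach $E_*$.

\end{document}
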